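\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,quantikz,hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\title{Hermitian Matrix Function Synthesis with One Ancilla\\ and a Near-Optimal Space--Depth Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many quantum algorithms apply a polynomial $P$ of a Hermitian matrix $A$. When $A$ is the Hermitian part of one available unitary, generalized quantum signal processing (GQSP) does this without block-encoding. We treat a sum of $L$ non-commuting terms. For degree $d$, error $\eps$ and $\ell=\lceil\log_2(d/\eps)\rceil$, we implement $P(A)$ with one ancilla qubit, one post-selection, no loss of normalization, and $L(d+\ell)\ell^{1+o(1)}$ controlled term exponentials. The best bound obtainable by inserting known product formulas into GQSP is larger by a factor $\ell^{1-o(1)}$. With $a$ ancillas we use $L(d+\ell)\lceil\ell/2^a\rceil\ell^{o(1)}$ multiplexed exponentials, and with $\log_2\ell+O(1)$ ancillas we use $O(L(d+\ell))$. For $\ell\le d\le\eps^{-1/2}$, we prove that this tradeoff is optimal up to a factor $\ell^{o(1)}$ among all circuits built from product-formula steps and ancilla gates. The main tool is a rounding lemma that lets GQSP reproduce a whole $2\times2$ matrix function instead of one entry.
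\end{abstract}

\section{Introduction}
Simulation, spectral filtering and the solution of linear systems all require a quantum circuit to apply a function of a Hermitian matrix. The matrix is usually given as a sum $A=A_1+\dots+A_L$ of simple terms, and the function is replaced by a polynomial $P$ of degree $d$. The resources at stake are the workspace, the number of uses of the terms, and the probability of success.

The standard route combines a \emph{linear combination of unitaries} (LCU)~\cite{CW} with \emph{qubitization}~\cite{LC} or \emph{quantum singular value transformation} (QSVT)~\cite{GSLW}. It makes $O(d)$ passes over the terms. However, it needs about $\log_2L$ ancilla qubits to label them.

\emph{Generalized quantum signal processing} (GQSP)~\cite{MW} transforms a unitary directly. Mahasinghe et al.~\cite{source} used it to synthesize $P(A)$ without block-encoding when $A=\re U:=(U+U^\dagger)/2$. They write $P(A)=\widetilde P(U)+\widetilde P(U^\dagger)$ and combine two GQSP circuits, using two ancillas. They report the success probability $\frac18\|P(A)\psi\|^2$, and GQSP requires $|\widetilde P|\le1$ on the unit circle. For a single $U$, the Laurent form of signal processing already removes one ancilla and this loss~\cite{Haah,MW}. The remaining restriction is the need for $U$ itself. For a general sum, the candidate $A+i\sqrt{I-A^2}$ is another matrix function that has to be synthesized.

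Product formulas offer a way around this restriction. Chakraborty et al.~\cite{Chak} use one ancilla and classical extrapolation, which gives expectation values but not a coherent circuit for $P(A)$. Zhang and Shao~\cite{ZS} give coherent encodings of $A$, with either one ancilla and superpolylogarithmic cost, or $O(\log\log(1/\eps))$ ancillas and polylogarithmic cost. They ask how workspace trades against depth. Most recently, Murota, Dai and Koczor~\cite{MDK} found an ancilla-free product formula, POLY, that simulates time $t$ with $O((t\ell^{4/3}+\ell^2)\log^2\ell)$ exponentials for a fixed number of terms, where $\ell$ is the logarithm of $t/\eps$.

The obvious next step is to insert POLY into GQSP. This gives polylogarithmic overhead with one ancilla, and it is the strongest earlier bound that we know. But the GQSP rotations interrupt the evolution after every unit of time, so the fixed cost $\ell^2$ is paid about $d+\ell$ times.

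We avoid this by extrapolating blocks of the GQSP circuit, rotations included. Each block is run on several nearby matrices that have the form treated in~\cite{source}, and the runs are multiplied so that their errors cancel. The cancellation identity is that of~\cite{MDK}. To apply it, every run must reproduce the same $2\times2$ matrix function from a different signal unitary, whereas GQSP controls only one entry. Our rounding lemma supplies the other entries at a constant-factor cost. We then extend the construction to any number of ancillas and prove a nearly matching lower bound. Table~\ref{tab} compares the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\hline
Method & Ancillas & Passes over the $L$ terms\\
\hline
LCU and QSVT (unitary terms) & $\log_2L+O(1)$ & $O(d)$\\
Suzuki formulas in GQSP, cf.~\cite{ZS} & $1$ & $(d+\ell)\,e^{O(\sqrt\ell)}$\\
POLY~\cite{MDK} in GQSP & $1$ & $O((d+\ell)\,\ell^2\log^2\ell)$\\
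Multiproduct formulas~\cite{LKW,ZS} and QSVT & $O(\log\ell)$ & $d\operatorname{poly}(\ell)$\\
\hline
Theorem~\ref{thm:one} & $1$ & $(d+\ell)\,\ell\,e^{O(\sqrt{\log\ell})}$\\
Theorem~\ref{thm:many} & $a\ge\log_2\log_2\ell+O(1)$ & $O((d+\ell)\,r\log2r)$, $r=\lceil\ell/2^a\rceil$\\
Theorem~\ref{thm:many} & $\log_2\ell+O(1)$ & $O(d+\ell)$\\
Theorem~\ref{thm:lower} (sweep circuits) & $a$ & $\Omega(d\ell/(2^a\log\ell))$\\
\hline
\end{tabular}
\caption{Cost of coherent synthesis of $P(A)$, with $\ell=\lceil\log_2(d/\eps)\rceil$.}
\label{tab}
\end{table}

Section~\ref{sec:bg} fixes the model and recalls the tools we borrow. Section~\ref{sec:alg} contains the algorithm and the lower bound. Section~\ref{sec:app} describes where the method applies, including sums of Hermitian parts of unitaries. Section~\ref{sec:out} lists open questions, and Section~\ref{sec:con} concludes.

\section{Background}\label{sec:bg}
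\subsection{Product formulas and sweep circuits}
Throughout, the $A_j$ are Hermitian, $P$ is a complex polynomial of degree at most $d\ge1$, and
\begin{equation}\label{eq:setting}
A=\sum_{j=1}^LA_j,\qquad \sum_{j=1}^L\|A_j\|\le\frac12,\qquad \max_{[-1,1]}|P|\le1 .
\end{equation}
We take $0<\eps\le1/4$ and $\ell=\lceil\log_2(d/\eps)\rceil$. All implied constants are absolute.

Let $G(w)=e^{iwA_1}\cdots e^{iwA_L}$. A \emph{sweep} is the operator $\sum_b|b\rangle\langle b|\otimes G(w_b)$ or its inverse, where $b$ runs over the basis states of $a$ ancilla qubits and the $w_b$ are real. It consists of $L$ multiplexed exponentials, each counted once as in~\cite{ZS}. For $a=1$ our sweeps use only plain or singly controlled exponentials.

A \emph{sweep circuit} $W$ alternates sweeps with unitaries on the ancillas. Its parameters do not depend on the $A_j$. It \emph{synthesizes} $P$ if
\[
\big\|(\langle0^a|\otimes I)\,W\,(|0^a\rangle\otimes I)-P(A)\big\|\le\eps
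\]
for every input satisfying~\eqref{eq:setting}. One final measurement of the ancillas then succeeds with probability within $2\eps$ of $\|P(A)\psi\|^2$.

The Strang step $S_2(w)=G(w/2)G(-w/2)^{-1}$ takes two sweeps. Suzuki's formula $S_{2\kappa}(w)$~\cite{Suz} is a product of $5^{\kappa-1}$ Strang steps, each of size at most $|w|$. It satisfies
\begin{equation}\label{eq:suzuki}
S_{2\kappa}(-w)=S_{2\kappa}(w)^{-1},\qquad S_{2\kappa}(w)=e^{iwA}+O(w^{2\kappa+1})\quad(w\to0).
\end{equation}
Multiproduct formulas, POLY and the Suzuki architecture of~\cite{ZS} are all sweep circuits.

\subsection{Generalized quantum signal processing (GQSP)}
A Laurent polynomial has degree at most $K$ if its powers lie in $[-K,K]$. If a $2\times2$ Laurent polynomial $\mathcal U$ of degree at most $K$ is unitary on the unit circle $\mathbb T$, then
\begin{equation}\label{eq:factor}
\mathcal U(z)=z^{-K}\prod_{t=1}^{2K}(z\Pi_t+I-\Pi_t)\;V
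\end{equation}
with orthogonal projectors $\Pi_t$ and a constant unitary $V$~\cite{Haah,MW}. Indeed, unitarity makes the ranges of the top and bottom coefficients orthogonal, so one factor can be peeled off at a time. Hence $\mathcal U(U)$ is a one-ancilla circuit with at most $3K$ plain or controlled calls to $U^{\pm1}$.

A \emph{word of length $T$} is an $SU(2)$-valued function $F(y)=\prod_{t=1}^Te^{iy\sigma_t/2}$, where each $\sigma_t$ is a traceless Hermitian $2\times2$ matrix with $\sigma_t^2=I$. For any matrix $B$ we write $F(B)=\prod_te^{i\sigma_t\otimes B/2}$. The qubit on which the $\sigma_t$ act is the \emph{signal qubit}. The next lemma is a routine conversion; see~\cite{Chak} for similar statements.

\begin{lemma}[From polynomials to words]\label{lem:word}
There are a word $F$ of length $O(d+\ell)$ and $V\in SU(2)$ such that $|\langle0|F(y)V|0\rangle-P(y)|\le\eps/2$ for $y\in[-\frac12,\frac12]$.
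\end{lemma}
\begin{proof}
Let $n=d+\ell+n_0$ with $n_0$ a large constant, let $\nu=64n$, and put
\[
\chi(y)=\sqrt{\nu/\pi}\int_{-3/4}^{3/4}e^{-\nu(y-s)^2}\,ds .
\]
Then $0\le\chi\le1$ on $\mathbb R$, $1-\chi\le e^{-4n}$ on $[-\frac12,\frac12]$, and $\chi(x)\le e^{-4nx^2}$ for real $|x|\ge1$. Also $|\chi(x+it)|\le e^{\nu t^2}\chi(x)$. Bernstein's growth bound gives $|P(y)|\le(2|y|+1)^d$ on $\mathbb C$. Therefore $|P\chi|(x+it)\le e^{\nu t^2-2nx^2}$ for $|x|\ge1$ and $|t|\le1$.

It follows that the periodic function $\sum_{j\in\mathbb Z}(P\chi)(y+2\pi j)$ is bounded by $1+O(e^{-2n})$ on $\mathbb R$ and by $e^{O(n)}$ on $|\operatorname{Im}y|\le1$. It is within $O(e^{-2n})$ of $P$ on $[-\frac12,\frac12]$. Truncate its Fourier series at degree $K=O(n)$ and rescale by $1-O(e^{-2n})$. This gives a Laurent polynomial $p$ with $|p|\le1$ on $\mathbb T$ and $|p(e^{iy})-P(y)|\le\eps/2$ on $[-\frac12,\frac12]$.

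By the Fej\'er--Riesz theorem, $p$ is the top-left entry of an $SU(2)$-valued Laurent polynomial of degree at most $K$. Apply~\eqref{eq:factor}. The determinant shows that the ranks of the $\Pi_t$ sum to $2K$, so after splitting and dropping factors we may take them all of rank one. Set $\sigma_t=2\Pi_t-I$.
\end{proof}

\subsection{Polygon cancellation}
The following identity is due to Murota, Dai and Koczor~\cite[Lemma~1]{MDK}, who relate it to Uhrig's dynamical decoupling~\cite{Uhrig}. We need a quantitative form, which follows from their argument and the maximum principle.

\begin{lemma}[Polygon cancellation]\label{lem:poly}
Let $\varrho\ge e^2$. Let $Q(u)$ be analytic and invertible on $|u|\le\varrho$, with $\|Q(u)^{\pm1}\|\le e^{1/2}$, and unitary for $u\in[0,1]$. For $q\ge1$ put $u_j=\sin^2(\pi j/2q)$. Then
\[
\big\|Q(u_1)Q(u_2)^{-1}Q(u_3)\cdots Q(u_{2q-1})-Q(0)\big\|\le3\varrho^{-q/2}.
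\]
\end{lemma}
\begin{proof}
Define the ordered product
\[
\Omega(\theta)=\prod_{j=0}^{2q-1}Q\big(\sin^2(\theta/2+\pi j/2q)\big)^{(-1)^j}.
\]
It is $2\pi$-periodic, analytic and bounded by $e^q$ on $|\operatorname{Im}\theta|\le\ln\varrho$. When $\cos q\theta=0$, the angles $\theta+\pi j/q$ are the odd multiples of $\pi/2q$, and opposite angles carry opposite exponents. A cyclic shift of the product then has the form $Y_1\cdots Y_qY_q^{-1}\cdots Y_1^{-1}$, so $\Omega(\theta)=I$.

Thus $(\Omega(\theta)-I)/\cos q\theta$ is analytic in the strip. The maximum principle gives
\[
\|\Omega(0)-I\|\le\frac{e^q+1}{\sinh(q\ln\varrho)}\le3(e/\varrho)^q\le3\varrho^{-q/2}.
\]
Since $u_{2q-j}=u_j$, we have $\Omega(0)=Q(0)X^{-1}$, where $X$ is the unitary product in the statement.
\end{proof}

\section{The quantum algorithm}\label{sec:alg}
\subsection{Rounding to unitary polynomials}
Truncating the Fourier series of an $SU(2)$-valued function destroys unitarity. Keeping one entry and completing it by Fej\'er--Riesz restores unitarity, but leaves the phase of the complementary polynomial uncontrolled. This phase is the known obstacle to composing signal-processing circuits~\cite{RCC,VG}. Approximation of loops by polynomial loops has been studied in~\cite{PS,OS}. We need a version that loses only a constant factor in the degree, even when the error is exponentially small.

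\begin{lemma}[Unitary rounding]\label{lem:round}
There is a constant $c>0$ with the following property. Let $\Phi:\mathbb T\to SU(2)$. Let $M$ be a $2\times2$ Laurent polynomial of degree at most $N\ge1$ with $\|M-\Phi\|\le\eta$ on $\mathbb T$, where $0<\eta\le c/N$. Then there is a Laurent polynomial $\mathcal U$ of degree at most $44N$, unitary on $\mathbb T$, with $\|\mathcal U-\Phi\|=O(\sqrt N\,\eta)$ on $\mathbb T$.
\end{lemma}
\begin{proof}
\textbf{Step 1: separating the zeros of the first column.}
Let $f$ be $z^N$ times the first column of $M$. It is a $\mathbb C^2$-valued polynomial of degree at most $2N$. By Bernstein's inequality, $|f'|\le4N$ on the closed unit disc $\overline{\mathbb D}$.

Put $\rho=\eta^3$ and cover $\overline{\mathbb D}$ by $O(N^2/\rho^2)$ discs of radius $\rho/4N$. The $\rho$-neighbourhood of $f(\overline{\mathbb D})$ lies in as many balls of radius $2\rho$ in $\mathbb R^4$, so its volume is $O(N^2\eta^6)$. For small $c$ this is less than the volume $\pi^2\eta^4/2$ of a ball of radius $\eta$. We can therefore subtract from $f$ a constant vector of norm at most $\eta$ so that
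\[
\rho\le|f(z)|\le2\qquad(z\in\overline{\mathbb D}).
\]
Let $v=z^{-N}f$ be the modified first column and $w$ the second column of $M$. The matrix $[v,w]$ is within $2\eta$ of $\Phi$. Hence $\det[v,w]=1-\Delta$, where $\Delta$ is a Laurent polynomial of degree at most $2N$ and $|\Delta|\le5\eta$ on $\mathbb T$.

\textbf{Step 2: making the determinant exactly one.}
We solve a B\'ezout equation by the standard $\bar\partial$ method for the corona problem~\cite{Garnett}. Put
\[
\psi=\frac{\overline{f_1f_2'-f_2f_1'}}{|f|^4},\qquad
H(z)=\frac1\pi\int_{\mathbb D}\frac{\psi(\zeta)}{z-\zeta}\,d^2\zeta .
\]
Then $\bar\partial H=\psi$ in $\mathbb D$ and $|H|\le2\sup|\psi|\le8N\rho^{-3}$. Direct differentiation gives $\bar\partial(\bar f_1/|f|^2)=-f_2\psi$ and $\bar\partial(\bar f_2/|f|^2)=f_1\psi$. So
\[
g_1=\bar f_1/|f|^2+Hf_2,\qquad g_2=\bar f_2/|f|^2-Hf_1
\]
are analytic in $\mathbb D$. They satisfy $f_1g_1+f_2g_2=1$ and $|(g_1,g_2)|\le17N\rho^{-3}\le\eta^{-10}$. Define
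\[
w'=(1+\Delta+\dots+\Delta^{21})\,w+\Delta^{22}z^N\binom{-g_2}{g_1},\qquad M'=[v,w'].
\]
Then $\det M'=(1-\Delta^{22})+\Delta^{22}=1$. Since $5\eta\le\sqrt\eta$, the last term of $w'$ has norm at most $\eta$ on $\mathbb T$. Hence $\|M'-\Phi\|=O(\eta)$ there. With $K=44N$, the entries of $M'$ lie in $z^{-K}H^\infty$. So do the entries of $M'^{-1}$, which is the adjugate of $M'$.

\textbf{Step 3: restoring unitarity.}
A matrix function on $\mathbb T$ that lies between two positive multiples of $I$ can be written as $Y^\dagger Y$ with $Y,Y^{-1}\in H^\infty$ and $Y(0)>0$~\cite{WM}. Apply this to $M'^\dagger M'=I+O(\eta)$ and set $\mathcal U=M'Y^{-1}$, which is unitary on $\mathbb T$. Both $\mathcal U$ and $\mathcal U^\dagger=YM'^{-1}$ have entries in $z^{-K}H^\infty$. Hence $\mathcal U$ is a Laurent polynomial of degree at most $K$.

On $\mathbb T$ we have $Y^\dagger-Y^{-1}=(Y^\dagger Y-I)Y^{-1}=O(\eta)$. Here $Y^\dagger$ has no positive frequencies and $Y^{-1}$ has no negative ones. By Parseval's identity,
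\[
\|Y-Y(0)\|_{L^2}=O(\eta),\qquad \|Y(0)-Y(0)^{-1}\|=O(\eta).
\]
As $Y(0)>0$, this gives $\|Y-I\|_{L^2}=O(\eta)$. Since $\mathcal U-M'=\mathcal U(I-Y)$, we get $\|\mathcal U-M\|_{L^2}=O(\eta)$. Finally, $\mathcal U-M$ has degree at most $K$, so its supremum norm is $O(\sqrt K\,\eta)$.
\end{proof}

We can now apply a whole word to the Hermitian part of a unitary, with no post-selection.

\begin{lemma}[Words of Hermitian parts]\label{lem:resample}
Let $F$ be a word of length at most $T$, and let $0<\eta\le1/2$. Let $g$ be a real polynomial of degree at most $p\ge1$ with $|g|\le\alpha$ on $[-1,1]$. There is a one-ancilla circuit with
\[
O\big(p\,(\alpha T+\log(p/\eta))\big)
\]
plain or controlled calls to $U^{\pm1}$ that is within $\eta$ of $F(g(\re U))$ in operator norm, for every unitary $U$.
\end{lemma}
\begin{proof}
The function $\Phi(e^{i\theta})=F(g(\cos\theta))$ is $SU(2)$-valued for real $\theta$. On $|\operatorname{Im}\theta|\le1/p$ we have $|g(\cos\theta)|\le e\alpha$, and so $\|\Phi\|\le e^{2\alpha T}$. Its Fourier truncation at degree $N$ therefore has error at most $2p\,e^{2\alpha T-N/p}$. For a suitable $N=O(p(\alpha T+\log(p/\eta)))$, this is at most any prescribed constant times $\eta/N$. Apply Lemma~\ref{lem:round}, then~\eqref{eq:factor} and the spectral theorem.
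\end{proof}

\subsection{Hermitian families through the target}
Lemma~\ref{lem:resample} does not apply to $A$ itself. We therefore place $A$ in an analytic family whose other members it does cover. For $\varrho\ge e^2$, a \emph{$(\varrho,\Gamma)$-family} is a matrix function $B(u)$, analytic on $|u|\le\varrho$, with two properties.
\begin{itemize}
\item[(F1)] $B(0)=A$, and $\|B(u)-A\|\le1/\ell$ for $|u|\le\varrho$.
\item[(F2)] For $0<u\le1$, $B(u)$ is Hermitian. For every word $F$ of length at most $\ell$ and every $0<\eta\le1/2$, a sweep circuit with $O(\Gamma(\ell/\sqrt u+\log(1/\eta)))$ sweeps implements $F(B(u))$ within $\eta$.
\end{itemize}
If there are ancillas besides the signal qubit, (F2) means that the circuit is within $\eta$ of a unitary that preserves their all-zero state and acts as $F(B(u))$ on that subspace.

The first family undoes a sine by a truncated arcsine, as in~\cite{GSLW,ZS}.

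\begin{lemma}[One ancilla]\label{lem:fam1}
For every integer $\kappa\ge1$ there is an $(e^2,\Gamma)$-family that uses only the signal qubit, with $\Gamma=\kappa\,25^\kappa\ell^{1/(2\kappa)}$.
\end{lemma}
\begin{proof}
Let $S=S_{2\kappa}$ and $\Upsilon=5^{\kappa-1}$. Let $g$ be the Taylor polynomial of $\arcsin$ of degree $2\kappa-1$. Its coefficients are nonnegative and sum to at most $\pi/2$. Put
\[
b(\delta)=\frac1\delta\,g\!\left(\frac{S(\delta)-S(-\delta)}{2i}\right).
\]
This function is entire and even, and $b(\delta)=A+O(\delta^{2\kappa})$ by~\eqref{eq:suzuki}. On $|\delta|=1/\Upsilon$ we have $\|S(\pm\delta)-I\|\le e^{1/2}-1<1$, so $\|b(\delta)-A\|\le3\Upsilon$. Schwarz's lemma gives
\[
\|b(\delta)-A\|\le3\Upsilon(\Upsilon|\delta|)^{2\kappa}\qquad(|\delta|\le1/\Upsilon).
\]
Thus $B(u)=b(\delta_0\sqrt u)$ satisfies (F1) for $\delta_0=(e\Upsilon)^{-1}(3\Upsilon\ell)^{-1/(2\kappa)}$.

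For $0<u\le1$ and $\delta=\delta_0\sqrt u$, we have $B(u)=\delta^{-1}g(\re U)$ with $U=-iS(\delta)$. A call to $U^{\pm1}$ takes $2\Upsilon$ sweeps. Lemma~\ref{lem:resample}, with $p=2\kappa-1$ and $\alpha=\pi/(2\delta)$, gives (F2), because $1/\delta_0=O(5^\kappa\ell^{1/(2\kappa)})$.
\end{proof}

The second family uses a small register to enlarge $\varrho$. Like the multiproduct formulas of~\cite{LKW}, it interpolates at Chebyshev-type nodes. Here the nodes move with $u$, and each branch contains only one Strang step.

\begin{lemma}[A register of size $k$]\label{lem:fam2}
For odd $k\ge\max(13,5\ln\ell)$ there is an $(e^{k/6},1)$-family that uses $\lceil\log_2k\rceil+2$ ancillas in total.
\end{lemma}
\begin{proof}
Let $\Xi(w)=(S_2(w)-S_2(-w))/2i$. It is odd and entire, with $\Xi'(0)=A$ and $\|\Xi(w)\|\le e^{|w|/2}$. Let
\[
\varphi(w)=\sin(k\arcsin(w/k))=w+O(w^3).
\]
This is the odd polynomial $\pm\mathsf T_k(w/k)$, where $\mathsf T_k$ is the Chebyshev polynomial. On $|w|=2k$ it satisfies $|\varphi|\ge(2+\sqrt3)^k/4\ge3.7^k/4$. Define
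\begin{equation}\label{eq:contour}
b(v)=A+\frac{v}{2\pi i}\oint_{|w|=2k}\frac{\Xi(w)\,dw}{w^2(\varphi(w)-v)} .
\end{equation}
The substitution $w\to-w$ shows that $b$ is even. For $|v|\le1.1^k/2$ it is analytic, and
\[
\|b(v)-A\|\le|v|\,\frac{e^k}{2k}\,\frac8{3.7^k}\le0.81^k\le e^{-k/5}\le\frac1\ell .
\]
Since $1.21^k\ge e^{k/6}$, the function $B(u)=b(\sqrt u/2)$ satisfies (F1).

For $0<v\le1/2$, the equation $\varphi(w)=v$ has $k$ simple roots $w_n\in(-k,k)$. The residue at $w=0$ cancels $A$ in~\eqref{eq:contour}, which leaves
\[
b(v)=\sum_{n=1}^k\gamma_n\Xi(w_n),\qquad\gamma_n=\frac v{w_n^2\varphi'(w_n)}\in\mathbb R .
\]
The formula for $\varphi$ gives $|\varphi'(w_n)|\ge\sqrt{1-v^2}$. Comparing coefficients in $\prod_n(1-w/w_n)=1-w/v+O(w^3)$ gives $\sum_nw_n^{-2}=v^{-2}$. Therefore
\[
\alpha:=\sum_n|\gamma_n|\le\frac1{v\sqrt{1-v^2}}\le\frac3{\sqrt u}\qquad(v=\sqrt u/2).
\]

We now apply qubitization~\cite{LC} to this short sum. On an index register and one further qubit, take the Hermitian unitary
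\[
\sum_n\operatorname{sgn}(\gamma_n)|n\rangle\langle n|\otimes\big(-i|0\rangle\langle1|\otimes S_2(w_n)+i|1\rangle\langle0|\otimes S_2(-w_n)\big),
\]
with $w_n=0$ and sign $+1$ on unused labels. Conjugate it by a unitary that prepares $\sum_n\sqrt{|\gamma_n|/\alpha}\,|n\rangle|+\rangle$. The result $O$ satisfies $\Pi O\Pi=\Pi\otimes B(u)/\alpha$, where $\Pi$ projects on the all-zero state of these qubits. For $U=(2\Pi-I)O$,
\[
\re U=\Pi O\Pi-(I-\Pi)O(I-\Pi).
\]
So $\alpha\re U$ preserves the all-zero state and acts as $B(u)$ there. A call to $U^{\pm1}$ takes two sweeps. Lemma~\ref{lem:resample} with $g(x)=\alpha x$ gives (F2).
\end{proof}

\subsection{Circuit analysis}
\begin{figure}[ht]
\centering
\begin{quantikz}
\lstick{signal qubit} & \gate[wires=2]{F_i(B(u_{2q-1}))} & \ \ldots\ \qw & \gate[wires=2]{F_i(B(u_2))^{-1}} & \gate[wires=2]{F_i(B(u_1))} & \qw\\
\lstick{system} & & \ \ldots\ \qw & & & \qw
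\end{quantikz}
\caption{The circuit for one block $F_i(A)$. Each box is supplied by Lemma~\ref{lem:resample}. Nothing is measured until all blocks have been applied.}
\label{fig}
\end{figure}

\begin{lemma}[Assembly]\label{lem:assemble}
Given a $(\varrho,\Gamma)$-family, $P$ can be synthesized on the same ancillas with $O(\Gamma(d+\ell)\,q\log2q)$ sweeps, where $q=O(\lceil\ell/\ln\varrho\rceil)$.
\end{lemma}
\begin{proof}
Take $F$ and $V$ from Lemma~\ref{lem:word}. Cut $F$ into $s=O((d+\ell)/\ell)$ words $F_1,\dots,F_s$ of length at most $\ell$.

Since $A$ is Hermitian, $\|e^{\pm i\sigma_t\otimes B(u)/2}\|\le e^{\|B(u)-A\|/2}$. By (F1), each function $Q(u)=F_i(B(u))$ satisfies $\|Q(u)^{\pm1}\|\le e^{1/2}$ on $|u|\le\varrho$. It is unitary on $[0,1]$, and $Q(0)=F_i(A)$. Apply Lemma~\ref{lem:poly} with
\[
q=\lceil2\ln(12s/\eps)/\ln\varrho\rceil .
\]
The product in Figure~\ref{fig} is then within $\eps/4s$ of $F_i(A)$.

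Implement each of its $2q-1$ factors by (F2), within $\eta=\eps/8qs$. Note that $\log(1/\eta)=O(\ell)$. Since $\sin(\pi j/2q)\ge j/q$ for $1\le j\le q$,
\[
\sum_{j=1}^{2q-1}u_j^{-1/2}\le2q(1+\ln q).
\]
One block therefore costs $O(\Gamma\ell q\log2q)$ sweeps, and there are $s$ blocks. Lemma~\ref{lem:word} contributes error $\eps/2$. The polygon products and their implementations contribute at most $\eps/4$ each.
\end{proof}

\begin{theorem}\label{thm:one}
Under~\eqref{eq:setting}, $P$ can be synthesized with one ancilla qubit and
\[
L\,(d+\ell)\,\ell\,e^{O(\sqrt{\log\ell})}
\]
single-qubit gates and plain or controlled exponentials $e^{iwA_j}$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:assemble} to Lemma~\ref{lem:fam1} with $\kappa=\lceil\sqrt{\ln\ell}\,\rceil$. Then $q=O(\ell)$ and $\Gamma\log2q=e^{O(\sqrt{\log\ell})}$.
\end{proof}

\begin{theorem}\label{thm:many}
There is a constant $C$ such that, if $2^a\ge C\log_2\ell$, then $P$ can be synthesized with $a$ ancillas and
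\[
O\big((d+\ell)\,r\log2r\big)\ \text{sweeps},\qquad r=\lceil\ell/2^a\rceil .
\]
In particular, $\log_2\ell+O(1)$ ancillas and $O(d+\ell)$ sweeps suffice.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:assemble} to Lemma~\ref{lem:fam2} with $k=2^{a-2}-1$. Then $q=O(r)$.
\end{proof}

\subsection{A lower bound for sweep circuits}
Zhang and Shao~\cite{ZS} bound the cost of unit-time simulation in a Suzuki architecture. We borrow their test, the first-order response to rotating one term. We apply it at about $d$ eigenvalues at once and use a determinant to show that the costs add up. The bound holds for arbitrary step sizes and arbitrarily many rounds of ancilla gates.

\begin{theorem}\label{thm:lower}
There are constants $c,d_0>0$ such that the following holds for $L\ge3$, $d\ge d_0$ and $\eps\le d^{-2}$. If a circuit with $a$ ancillas and $R$ sweeps synthesizes $\mathsf T_d$, then
\[
R\ge c\,d\,\max\Big(1,\frac{\ell}{2^a\log\ell}\Big).
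\]
\end{theorem}
\begin{proof}
\textbf{Step 1: test inputs.}
Let $|x|,|x'|\le1/8$, $0\le h\le1/8$ and $0<\mu\le1/32$. On one system qubit, with Pauli matrices $X$ and $Z$, take
\[
A_1=\diag(h,\,x'+\mu),\quad A_2=\mu(\cos\tau\,Z+\sin\tau\,X),\quad A_3=\diag(x-\mu-h,\,0).
\]
Set any other terms to zero. Then~\eqref{eq:setting} holds for every real $\tau$, and $A=\diag(x,x')$ at $\tau=0$.

Let $\omega(\tau)$ be the $(0,1)$ entry of $(\langle0^a|\otimes I)W(|0^a\rangle\otimes I)$. It is a trigonometric polynomial of degree at most $R$. The same entry of $\mathsf T_d(A)$ has degree at most $d$. Its derivative at $\tau=0$ is $\mu\mathsf T_d[x,x']$, where the brackets denote the divided difference. Bernstein's inequality gives
\begin{equation}\label{eq:bern}
|\omega'(0)|\le R,\qquad|\omega'(0)-\mu\mathsf T_d[x,x']|\le\max(R,d)\,\eps .
\end{equation}
Let $x$ and $x'$ range over $m$ zeros of $\mathsf T_d$ in $[-\frac18,\frac18]$, with $m$ even and $d/14\le m\le d$. The matrix $D=(\mathsf T_d[x,x'])$ is then diagonal, with entries of modulus at least $d$. Taking $x=x'$ and $\mu=1/32$ in~\eqref{eq:bern} gives $R\ge d/64$.

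For the other bound we may assume $R\le d\ell$. From now on $\mu=1/16\ell$ and $h=2n\mu$, with $0\le n\le\ell$.

\textbf{Step 2: the response is a sum of rank-one matrices.}
At $\tau=0$ we have $G(w)=\diag(e^{iwx},e^{iwx'})$, which does not depend on $h$. Moreover,
\[
\partial_\tau G(w)_{01}=i\sin(\mu w)e^{iwh},\qquad
\partial_\tau(G(w)^{-1})_{01}=-i\sin(\mu w)e^{iwh}\,e^{-iwx}e^{-iwx'} .
\]
Differentiate the circuit by the product rule. Index the $N=R2^a$ pairs of a sweep $t$ and an ancilla basis state $b$ by $j=(t,b)$. Then
\[
\omega'(0)=\sum_j\zeta_j^{\,n}s_j\,\phi_j(x)\chi_j(x'),\qquad\zeta_j=e^{2i\mu w_j},\quad|s_j|=\tfrac12|1-\zeta_j| .
\]
Here $\chi_j(x')$ and $\phi_j(x)$ are, up to phases, the ancilla amplitudes before and after sweep $t$. They do not depend on $n$, and $\sum_b|\phi_{tb}(x)|^2=\sum_b|\chi_{tb}(x')|^2=1$.

Regard $\phi_j$ and $\chi_j$ as vectors in $\mathbb C^m$, and put
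\[
Y_j=(\mu D)^{-1}\phi_j\chi_j^{\mathsf T},\qquad M_n=\sum_j\zeta_j^{\,n}s_jY_j\quad(n\ge0).
\]
Each $Y_j$ has rank at most one. The Cauchy--Schwarz inequality over $b$ bounds the trace norms:
\begin{equation}\label{eq:trace}
\sum_j\|Y_j\|_1\le\frac{Rm}{\mu d}\le16\ell^2m .
\end{equation}
By~\eqref{eq:bern}, $\|M_n-I\|\le16d\ell^2\eps$ for $n\le\ell$. By~\eqref{eq:trace}, $\|M_n-I\|\le17d\ell^2$ for all $n$.

\textbf{Step 3: a determinant of small degree.}
Consider
\[
E(z)=\sum_j\frac{(1-z)s_j}{1-z\zeta_j}Y_j=(1-z)\sum_{n\ge0}M_nz^n\qquad(|z|<1).
\]
Since $2^{-\ell}\le\eps$, on $|z|=1/2$ we get $\|E(z)-I\|\le\eta:=75d\ell^2\eps$. The assumption $\eps\le d^{-2}$ gives $d\eps\le(\eps/d)^{1/3}\le2^{(1-\ell)/3}$. So $2\eta\le2^{-\ell/4}$ once $d_0$ is large.

Now let $\rho=1/64\ell^2$ and $z_0=1-\rho$. We have $|1-z_0\zeta_j|\ge\max(\rho,|s_j|)$, so~\eqref{eq:trace} gives $\|E(z_0)\|_1\le m/4$. At least half of the singular values of $E(z_0)$ are thus at most $1/2$. Choose an isometry $J:\mathbb C^{m/2}\to\mathbb C^m$ with $\|E(z_0)J\|\le1/2$, and put
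\[
f(z)=\det\big(I-J^\dagger E(z)J\big)\prod_j(1-z\zeta_j).
\]
The determinant is affine in the coefficient of each rank-one matrix $Y_j$. Hence $f$ is a polynomial of degree at most $N$. Using the growth bound for polynomials outside a disc,
\[
2^{-m/2}\rho^N\le|f(z_0)|\le2^N\max_{|z|=1/2}|f(z)|\le3^N\eta^{m/2}.
\]
Therefore $(192\ell^2)^N\ge(2\eta)^{-m/2}\ge2^{\ell m/8}$, and $R2^a=N=\Omega(d\ell/\log\ell)$.
\end{proof}

Theorem~\ref{thm:one} covers the range $2^a<C\log_2\ell$ and Theorem~\ref{thm:many} covers the rest. Together with Theorem~\ref{thm:lower}, they determine the tradeoff.

\begin{corollary}
Let $L\ge3$, $d\ge d_0$ and $\ell\le d\le\eps^{-1/2}$. For every $a\ge1$, the least number of sweeps that suffices for all $P$ in~\eqref{eq:setting} is
\[
d\,\max(1,\ell/2^a)\,\ell^{\pm o(1)} .
\]
To reach $O(d)$ sweeps, $\log_2\ell+O(1)$ ancillas are sufficient and $\log_2\ell-\log_2\log_2\ell-O(1)$ are necessary.
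\end{corollary}

\section{Domains of practical applicability}\label{sec:app}
\subsection{Hermitian operators with several unitary generators}
We return to the access model of~\cite{source}, in which only controlled unitaries and their inverses are available. Any Hermitian linear combination of unitaries takes the form below once the phases of its coefficients are absorbed.

\begin{corollary}\label{cor:unitary}
Let $A=\sum_{j=1}^La_j(U_j+U_j^\dagger)/2$, with arbitrary unitaries $U_j$ and real $a_j$ such that $\sum_j|a_j|\le1/2$. Then $P(A)$ can be implemented within $\eps$, with one final post-selection, using either
\begin{itemize}
\item two ancillas and $L(d+\ell)\,\ell\,e^{O(\sqrt{\log\ell})}$ calls to the controlled $U_j^{\pm1}$, or
\item $\log_2\ell+O(1)$ ancillas and $O(L(d+\ell))$ such calls.
\end{itemize}
\end{corollary}
\begin{proof}
Add one qubit, and let $C_j$ apply $U_j$ controlled on it. The $2L$ Hermitian operators
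\[
\widehat A_j^{\pm}=\tfrac12a_j\,C_j^{\pm1}(X\otimes I)\,C_j^{\mp1}
\]
sum to $X\otimes A$, and their norms sum to at most $1/2$. A multiplexed exponential of $\widehat A_j^\pm$ is a multiplexed $X$ rotation conjugated by $C_j^{\pm1}$, so it takes two calls. Apply Theorem~\ref{thm:one} or~\ref{thm:many}, with the added qubit in the state $|+\rangle$.
\end{proof}

The two ancillas used in~\cite{source} for one unitary thus suffice for any number of non-commuting ones. The bound $2^a=\Omega(L^2/(T+L))$ of~\cite{ZS}, for $T$ queries at error of order $1/L$, does not apply here because its model has no inverse queries.

\subsection{Pauli Hamiltonians and time evolution}
If each $A_j$ is a multiple of an $n$-qubit Pauli string, a controlled exponential takes $O(n)$ elementary gates and no workspace. Theorem~\ref{thm:one} then gives a circuit on $n+1$ qubits with $nL(d+\ell)\ell^{1+o(1)}$ gates. This covers spin models and fermionic Hamiltonians in qubit form, where $L$ is large.

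The proof of Lemma~\ref{lem:assemble} applies to any word. Taking every $\sigma_t=Z$ gives $e^{itA}$ for integer $t\ge1$ with $(t+\ell)\ell^{1+o(1)}$ sweeps, where now $\ell=\lceil\log_2(t/\eps)\rceil$. At long times this improves on the exponent $4/3$ of~\cite{MDK}, at the price of one ancilla.

\subsection{Contexts where block-encoding remains preferable}
When $\log_2L$ ancillas are affordable, LCU with QSVT is exact and cheaper. It also lets the spectrum reach the ends of $[-1,1]$, as does~\cite{source}. We need the margin in~\eqref{eq:setting}, as other methods based on time evolution do~\cite{Chak}. In addition, a multiplexed rotation on $a$ qubits can take about $2^a$ elementary gates. The saving in Theorem~\ref{thm:many} is therefore a saving in uses of the terms, which matters most when they are expensive.

\section{Outlook and extensions}\label{sec:out}
Theorem~\ref{thm:lower} concerns circuits that give all terms the same step size within a sweep. It does not cover circuits that address the terms individually, and LCU evades it when $2^a$ exceeds $L$. A lower bound for unrestricted circuits with $2^a\ll L$ remains open, as does the exact dependence on $\ell$ when $d<\ell$.

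The factor $e^{O(\sqrt{\log\ell})}$ in Theorem~\ref{thm:one} comes mainly from the Suzuki formula in Lemma~\ref{lem:fam1}. That formula needs to be accurate only to $1/\ell$. Using POLY in its place may reduce the factor to a power of $\log\ell$, but we have not carried this out.

Our results are asymptotic, and the constants are large. We have not analysed the classical cost or the numerical stability of computing the rotations in Lemma~\ref{lem:round}. A practical version of that lemma would be useful wherever signal-processing circuits are composed.

\section{Conclusion}\label{sec:con}
Hermitian matrix function synthesis with constant workspace extends from the Hermitian part of one unitary to sums of any number of non-commuting terms. One ancilla suffices given term evolutions, and two suffice given controlled unitaries. The circuit uses one post-selection, loses no normalization, and makes $(d+\ell)\ell^{1+o(1)}$ passes over the terms. For $\ell\le d\le\eps^{-1/2}$, each further ancilla halves this cost, up to factors $\ell^{o(1)}$, until it reaches $O(d)$. In that range no circuit built from product-formula sweeps does substantially better.

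\end{document}
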